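# Stability and sharp convergence rates for surface spline and Matérn interpolation on bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study interpolation by surface splines and Matérn kernels of real Sobolev order $s$ at scattered points of a bounded domain in $\mathbb R^d$. For quasi-uniform points, we prove that the Lebesgue constants are uniformly bounded on every $C^1$ domain, and on every Lipschitz domain when $d\le3$. When $d\ge4$ they can be unbounded, even for uniform grids in convex domains, and the exact worst-case growth exponent is $(d-3)/2$. For arbitrary points in a $C^{1,\alpha}$ domain, the $L^p$ error is $O(h^{s+1/p})$ for all $1\le p\le\infty$. For classical surface splines this matches Johnson's saturation bound. It therefore determines the approximation order of interpolation, previously known only for $p\le2$.

## 1. Introduction

Fix a real number $s>\max(1,d/2)$ and put $A_\kappa=(\kappa^2-\Delta)^s$. We consider two kernels $\Phi$, each a fundamental solution of $A=A_\kappa$.

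* **Surface splines** ($\kappa=0$). Here $\Phi=c|x|^{2s-d}$, with a factor $\log|x|$ if $2s-d$ is an even integer. Let $\Pi$ be the polynomials of degree at most $k$, where $\lfloor s-d/2\rfloor\le k<s$. The classical case is $s=m\in\mathbb N$, $k=m-1$.
* **Matérn kernels** ($\kappa=1$). Here $\widehat\Phi=(1+|\omega|^2)^{-s}$ and $\Pi=\{0\}$.

Let $\Omega$ be a bounded Lipschitz domain, and let $X\subset\overline\Omega$ be finite with fill distance $\sup_{x\in\Omega}\operatorname{dist}(x,X)\le h$. We always assume $h\le h_0(\Omega,\Phi,\Pi)$. The interpolant $I_Xf$ is the unique function $\sum_{\xi\in X}c_\xi\Phi(\cdot-\xi)+q$, with $q\in\Pi$ and $\sum c_\xi\delta_\xi\perp\Pi$, that equals $f$ on $X$. The Lebesgue constant is
$$\Lambda(X,\Omega)=\sup\{\|I_Xf\|_{L^\infty(\Omega)}:\ \max_X|f|\le1\}.$$
We call $X$ *quasi-uniform* if its points are $h/\varrho$-separated, for a fixed $\varrho\ge1$.

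### Previous results

*Convergence.* For classical surface splines, Duchon [D2] proved the $L^p$ order $\gamma_p=\min(m,m-d/2+d/p)$. Johnson [J1] showed that on a ball the order cannot exceed $m+1/p$, even for smooth $f$. On smooth domains he proved the order $m+1/p$ for $p\le2$ [J3] and $\gamma_p+1/2$ for $p>2$ [J2]. Löhndorf and Melenk [LM] reproved the latter and announced a Lipschitz version. In the uniform norm this leaves a gap between $m-(d-1)/2$ and $m$.

Hangelbroek [H] reached the order $m+1/p$ on $C^\infty$ domains with a layer-potential scheme, which is not the interpolant. Faster rates for interpolation are known when $f$ satisfies additional boundary conditions; see [KSW]. Even for $d=1$ and $\Phi=x^2\log|x|$, the observed uniform order $3/2$ was left open in [BH].

*Stability.* For Sobolev kernels and quasi-uniform points, De Marchi and Schaback [DS] proved $\Lambda\lesssim h^{-d/2}$. Their experiments suggested that $\Lambda$ is bounded. For integer $s$, boundedness is known on manifolds without boundary [HNW] and on intervals [EVH]. For domains with boundary in dimension $d\ge2$, I know of no general improvement on [DS]; see also the discussion in [EVH].

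### New results

**Theorem A (stability).** Let $X$ be quasi-uniform.

1. If $\partial\Omega$ is $C^1$, or if $d\le3$, then $\Lambda(X,\Omega)\le C$.
2. If $d\ge4$, then $\Lambda(X,\Omega)\le Ch^{-\beta}$ for some $\beta<(d-3)/2$ depending on $\Omega$ and the kernel.
3. For every $d\ge4$, each of the kernels above, and every $\beta<(d-3)/2$, there is a bounded convex domain $\Omega$, of class $C^1$ except at one point, with
$$\limsup_{h\to0}h^{\beta}\Lambda(h\mathbb Z^d\cap\Omega,\Omega)=\infty .$$

In case 1 it follows that $I_Xf\to f$ uniformly for every $f\in C(\overline\Omega)$. In case 3, with $\beta>0$, some continuous $f$ has unbounded interpolants, by Banach–Steinhaus.

**Theorem B (convergence).** No separation of the points is assumed.

1. If $\partial\Omega$ is $C^{1,\alpha}$ with $0<\alpha\le1$, then for $2\le p\le\infty$,
$$\|f-I_Xf\|_{L^p(\Omega)}\le Ch^{s+1/p}\|f\|_{B^{s+1/p}_{p,1}(\mathbb R^d)}.$$
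2. On every Lipschitz domain this holds for $p=2$. Moreover $\|f-I_Xf\|_{L^p(\Omega)}\le Ch^{s+1/p}\|f\|_{H^{s+1}(\mathbb R^d)}$ for $1\le p\le2$.

The constants do not depend on $X$, $h$ or $f$. Together with [J1], Theorem B shows that the $L^p$ approximation order of classical surface spline interpolation is exactly $m+1/p$ for every $p$. It also gives the order $3/2$ sought in [BH]. I do not prove saturation for the other kernels.

### Method

The error $f-I_Xf$ solves a Dirichlet problem for $A$ in $\mathbb R^d\setminus X$. At scales much larger than $h$, this resembles the Dirichlet problem in the exterior of $\Omega$. We transfer regularity from one problem to the other by compactness and Liouville theorems, in the spirit of Avellaneda–Lin [AL] and Serra [Se]. We also use Savaré's translation method [Sa].

The threshold $d=3$ mirrors the Agmon–Miranda maximum principle for polyharmonic functions, which holds in Lipschitz domains for $d\le3$ and can fail for $d\ge4$ [PV, MR]. Proposition 7 is related to the eigenvalue-free strip of Kozlov and Maz'ya for differential operators in cones [KMR]. These results on rough domains are not used in the proofs.

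## 2. Preliminaries

We write $\|\cdot\|_\sigma$ for the norm of $H^\sigma(\mathbb R^d)$ and $|\cdot|_s$ for the Sobolev–Slobodeckij seminorm. Put $J=A_1$, so that $(u,v)=\langle Ju,v\rangle$ is the inner product of $H^s$. Let $\tau_yu=u(\cdot-y)$, $e=e_d$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and
$$\lambda_*=s-\tfrac{d-1}2 .$$
Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ near $\overline B_1$, and $\rho\in C_c^\infty(B_1)$ with $\hat\rho=1+O(|\omega|^s)$. Put $\chi_t=\chi(\cdot/t)$ and $\rho_t=t^{-d}\rho(\cdot/t)$.

For a closed set $E$, let $V(E)=\{v\in H^s:v|_E=0\}$, and let $M(E)$ be the closure of $C_c^\infty(\mathbb R^d\setminus E)$ in $H^s$. The two spaces coincide if $E$ is a Lipschitz subgraph. The orthogonal projection of $H^s$ onto a closed subspace $V$ is $P_V$.

For $x\in\overline\Omega$ and $0<r\le1$ we use the rescaled objects
$$G=(\Omega-x)/r,\qquad Y=(X-x)/r,\qquad \varepsilon=h/r,\qquad u_{x,r}=u(x+r\,\cdot).$$
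The $t$-neighbourhood of $G$ is $G_t$. Constants are uniform in $x$ and $r$, and over domains with common Lipschitz character and bounded diameter.

The first lemma is the standard estimate for functions with scattered zeros [D2, NWW].

**Lemma 1.** If $\varepsilon$ is small, $\varepsilon\le t\le1$, and $v\in H^s_{\rm loc}$ vanishes on $Y$, then
$$\|v\|_{L^2(G_t)}\lesssim t^s|v|_s,\qquad \|v\|_{L^\infty(G_t)}\lesssim t^{s-d/2}|v|_s .$$

*Proof.* We may assume $t/\varepsilon$ is large. For $z\in G$, the set $G\cap B(z,t)$ contains a ball of radius $ct$, in which $Y$ is a norming set for polynomials of degree less than $s$. The Bramble–Hilbert lemma gives $\|v\|_{L^\infty(B(z,2t))}\lesssim t^{s-d/2}|v|_{s,B(z,2t)}$. Sum the squares over a cover of bounded overlap. ∎

### A weighted space

Put $b=s+\frac14$, $w=\langle x\rangle^{-d/2-b}$, and $\mathcal W=\{u:wu\in H^s\}$.

**Lemma 2.** We have $wA_\kappa w^{-1}=J+B$, where $B:H^\sigma\to H^{\sigma-2s+1}$ is bounded for each real $\sigma$, uniformly for $0\le\kappa\le1$. The same holds for any other choice of $b\in(0,2s)$.

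*Proof.* Off the origin, the kernel $\mathcal K$ of $A_\kappa$ satisfies $|\partial^\gamma\mathcal K(x)|\lesssim|x|^{-d-2s-|\gamma|}$, uniformly in $\kappa$. Write $A_\kappa=A'+A''$, with kernels $\chi_{1/8}\mathcal K$ and $(1-\chi_{1/8})\mathcal K$.

The symbol $m'$ of $A'$ differs from $\langle\omega\rangle^{2s}$ by a symbol of order $2s-1$. The operator $wA'w^{-1}-A'$ has amplitude $\chi(x-y)(w(x)/w(y)-1)m'(\omega)$. The factor in front of $m'$ is bounded with all its derivatives and vanishes for $x=y$, so this operator has order $2s-1$. The same argument applies to $[A',\eta]$ for $\eta\in C_b^\infty$.

The kernel of $wA''w^{-1}$, and each of its derivatives, is bounded by a multiple of
$$\langle x-y\rangle^{-d-2s}+w(x)\langle y\rangle^{-d/2-(2s-b)}.$$
This is an integrable convolution kernel plus a Hilbert–Schmidt kernel. Hence $wA''w^{-1}$ is bounded between any two Sobolev spaces. ∎

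Since $A'$ is elliptic and $A''$ is smoothing, interior regularity for $A_\kappa$ holds on $\mathcal W$.

The size of $u$ at scale $r$ is measured by
$$N_u(r)=\|w\,u(r\cdot)\|_0=r^b\Big(\int u^2\,(r^2+|x|^2)^{-d/2-b}dx\Big)^{1/2}.$$
The function $r^{d/2}N_u(r)$ increases, $r^{-b}N_u(r)$ decreases, and
$$\|wu\|_{L^2(|x|>R)}\lesssim R^{-b}N_u(R).\tag{1}$$

Suppose that $wu$ lies in a closed subspace $V\subset H^s$, and fix a parameter $\kappa\in[0,1]$. Define $Z\in V$ by $(Z,v)=\langle wA_\kappa u,v\rangle$ for $v\in V$. The *defect* of $u$ is
$$D(u)=\|Z\|_{s-1}=\sup_{\|\varphi\|_{s+1}\le1}\langle wA_\kappa u,P_V\varphi\rangle .$$
Measuring $Z$ in this weak norm is what allows us to reach $d=3$. We have the Caccioppoli inequality
$$\|wu-Z\|_s\lesssim N_u(1)+D(u).\tag{2}$$
Indeed, $(wu-Z,v)=-\langle B(wu),v\rangle$ for $v\in V$. Thus $\|wu-Z\|_s\lesssim\|wu\|_{s-1}\le\|wu-Z\|_{s-1}+D(u)$. Now interpolate between $L^2$ and $H^s$ and absorb.

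**Lemma 3 (compactness).** Let $wu_n\in V_n$, $\kappa_n\to0$, $N_{u_n}(1)=1$ and $D(u_n)\to0$. Along a subsequence there is $u\in\mathcal W$ such that:

* $u_n\to u$ in $L^2_{\rm loc}$, and $wu_n-Z_n\to wu$ weakly in $H^s$ and locally uniformly;
* $\langle A_0u,\psi\rangle=0$ whenever $\psi\in C_c^\infty$ and $\psi/w\in V_n$ for all large $n$.

If also $\limsup_nN_{u_n}(R)\le CR^\lambda$ for all $R\ge1$, with $\lambda<b$, then $u\ne0$.

*Proof.* The convergence follows from (2) and compact embedding. Next, $\int u_nA_{\kappa_n}\psi=(Z_n,\psi/w)\to0$, while $w^{-1}A_{\kappa_n}\psi\to w^{-1}A_0\psi$ in $L^2$. Under the last hypothesis, (1) gives $N_u(1)=1$. ∎

Upper bounds on $N_{u_n}(r)$ pass to the limit by Fatou's lemma.

### The interpolation error

We use the following standard facts about the native space $\mathcal H$ and its semi-inner product $\mathcal E$ [D1, W].

* $H^s+\Pi\subset\mathcal H\subset H^s_{\rm loc}$, and $\mathcal H/\Pi$ is a Hilbert space.
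* $|v|_s^2\lesssim\mathcal E(v,v)$ on $\mathcal H$, and $\mathcal E(f,f)\le\|f\|_s^2$ on $H^s$.
* $\mathcal E(f,v)=\langle Af,v\rangle$ for compactly supported $f\in H^s$.
* If $\nu\in H^{-s}$ has compact support and $\nu\perp\Pi$, then $\Phi*\nu\in\mathcal H$ and $\mathcal E(\Phi*\nu,v)=\langle\nu,v\rangle$.

In particular, $I_Xf$ is $\mathcal E$-orthogonal to $\mathcal H_X=\{v\in\mathcal H:v|_X=0\}$.

For $v\in\mathcal H_X$, Lemma 1 and comparison of approximating polynomials on dyadic balls give $|v(y)|\lesssim\langle y\rangle^s|v|_s$. Summing over unit cubes, and using $b>s$, we get
$$\|wv\|_s^2\lesssim\mathcal E(v,v)\quad(v\in\mathcal H_X),\qquad\text{hence}\qquad\|w(f-I_Xf)\|_s\lesssim\|f\|_s.\tag{3}$$

For $u=f-I_Xf$, put $N(x,r)=N_{u_{x,r}}(1)$. Let $D(x,r)$ be the defect of $u_{x,r}$ for the space $V(Y)$ and the parameter $\kappa r$. Put $F_{x,r}=wA_{\kappa r}f_{x,r}$. Since $AI_Xf$ is a combination of point masses on $X$, the definition of the defect and (2) give
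$$D(x,r)=\sup_{\|\varphi\|_{s+1}\le1}\langle F_{x,r},P_{V(Y)}\varphi\rangle\le\|F_{x,r}\|_{-s},\qquad |u(x)|\lesssim N(x,r)+\|F_{x,r}\|_{-s}.\tag{4}$$

## 3. The boundary layer

**Lemma 4.** Let $\varepsilon$ be small and $\varphi\in H^{s+1}$. Put $v=P_{V(Y)}\varphi$, $v_0=P_{V(\overline G)}\varphi$, $v_1=v-v_0$, and $\mathfrak m=(\|\varphi\|_s\|\varphi\|_{s+1})^{1/2}$. Then:

(a) $\|\tau_yv_0-v_0\|_s\lesssim|y|^{1/2}\mathfrak m$ for all $y$;

(b) $\|v_1\|_s\lesssim\varepsilon^{1/2}\mathfrak m$, and $\|v\|_{L^2(G_t)}\lesssim t^{s+1/2}\mathfrak m$ for $t\ge\varepsilon$;

(c) $\displaystyle\int w|v|\,(\varepsilon+\operatorname{dist}(\cdot,G))^{-2s}\lesssim\varepsilon^{1-s}\|\varphi\|_{s+1}$.

*Proof.* (a) Take a smooth inward transversal field for $\Omega$ and evaluate it at $x+rz$. This gives a field $n(z)$, uniformly bounded in $C_b^\infty$, such that $z+tn(z)+y\in G$ whenever $z\in G$, $0<t\le c$ and $|y|\le ct$.

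Let $Tg=T_{t,y}g=g(\cdot+tn+y)$. Then $T$ preserves $V(\overline G)$, and
$$\|Tg\|_s\le(1+Ct)\|g\|_s,\qquad\|Tg-g\|_{s-1}\lesssim t\|g\|_s .$$
The first bound follows from the chain rule at integer orders and interpolation. The second follows from the fundamental theorem of calculus. Therefore
$$\|Tv_0-v_0\|_s^2=\|Tv_0\|_s^2-\|v_0\|_s^2-2(\varphi,Tv_0-v_0)\lesssim t\,\mathfrak m^2.\tag{5}$$
Now $T_{t,y}v_0-T_{t,0}v_0=T_{t,0}(\tau_{-y}v_0-v_0)$, and $T_{t,0}$ has a bounded inverse. This proves (a) for small $y$. For large $y$ it is trivial.

(b) Put $S=\varphi-v_0$. Then $v_1=P_{V(Y)}S$, and $JS$ is supported in $\overline G$. By (a), $S$ has norm $O(\mathfrak m)$ in $B^{s+1/2}_{2,\infty}$. Hence $\|S-\rho_\varepsilon*S\|_s\lesssim\varepsilon^{1/2}\mathfrak m$ and $\|\rho_\varepsilon*JS\|_0\lesssim\varepsilon^{1/2-s}\mathfrak m$. By Lemma 1,
$$\|v_1\|_s^2=(S-\rho_\varepsilon*S,v_1)+\int_{G_\varepsilon}(\rho_\varepsilon*JS)\,v_1\lesssim\varepsilon^{1/2}\mathfrak m\|v_1\|_s .$$
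For small $t\ge\varepsilon$, the function $T_{Ct,0}v_0$ vanishes on $G_t$. Apply Lemma 1 to $v-T_{Ct,0}v_0$, whose norm is $O(t^{1/2}\mathfrak m)$ by (5). For larger $t$ the bound is trivial.

(c) Let $\|\varphi\|_{s+1}=1$ and $G^t=\{z\in G:\operatorname{dist}(z,\partial G)>t\}$. We claim that for $\varepsilon\le t\le1$,
$$\|v\|_{L^2(G^t)}\lesssim\varepsilon^s\big(\varepsilon+\varepsilon^{3/2}t^{-1}+\varepsilon^st^{1/2-s}\big).\tag{6}$$
Choose cutoffs $\eta,\tilde\eta$ whose derivatives of order $j$ are $O(t^{-j})$. Let $\eta=1$ on $G^t$ with support in $G^{3t/4}$, and $\tilde\eta=1$ on $G^{t/2}$ with support in $G$.

Write $\|g\|_{\sigma,t}=\|(t^{-2}-\Delta)^{\sigma/2}g\|_0$ and $z=\eta v$. Lemma 1 and interpolation give
$$\|z\|_0\lesssim\varepsilon^s\|z\|_s,\qquad\|z\|_{s-1,t}\lesssim\varepsilon\|z\|_s .$$
Also $\|\tilde\eta v\|_{s,t}=\|\tilde\eta v_1\|_{s,t}\lesssim\|v_1\|_s\lesssim\varepsilon^{1/2}$. To see the middle inequality, split $v_1=(v_1-\rho_t*v_1)+\rho_t*v_1$. Use Plancherel for the first term, and Lemma 1 on $G_t$ for the second.

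Split $J=J'+J''$ by cutting its kernel with $\chi_{t/8}$. Since $\eta z\in V(Y)$,
$$\|z\|_s^2=(\varphi,\eta z)+\langle[J',\eta](\tilde\eta v),z\rangle+\langle[J'',\eta]v,z\rangle .$$
The first term is at most $\|\eta z\|_{s-1}\lesssim\varepsilon\|z\|_s$. By the commutator bound in the proof of Lemma 2, rescaled by $t$, the second is
$$\lesssim t^{-1}\|\tilde\eta v\|_{s,t}\|z\|_{s-1,t}\lesssim\varepsilon^{3/2}t^{-1}\|z\|_s .$$
By the kernel bound and (b), the third is
$$\lesssim\|z\|_0\sum_{j\ge0}(2^jt)^{-2s}\|v\|_{L^2(G_{2^jt})}\lesssim\varepsilon^st^{1/2-s}\|z\|_s .$$
This proves (6).

The $L^2$ norm of $w$ on the $t$-neighbourhood of $\partial G$ is $O(\min(t,1)^{1/2})$. Apply Cauchy–Schwarz on dyadic layers around $\partial G$. By (b), the complement of $G^\varepsilon$ contributes to (c) at most $C\sum_{t\ge\varepsilon}t^{1-s}$. By (6), $G^\varepsilon$ contributes at most
$$C\varepsilon^{1-s}\sum_{\varepsilon\le t\le1}\big(t^{1/2}+(\varepsilon/t)^{1/2}+(\varepsilon/t)^{s-1}\big).$$
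The sums are over dyadic $t$. Both contributions are $O(\varepsilon^{1-s})$ because $s>1$. ∎

## 4. Liouville theorems

Call $u$ an *$E$-solution* if $wu\in M(E)$ and $A_0u=0$ off $E$. Then $Z=0$, so Lemma 2 and (2) give
$$wu=P_{M(E)}\varphi,\qquad\varphi=-J^{-1}B(wu),\qquad\|\varphi\|_{s+1}\lesssim\|wu\|_s\lesssim N_u(1).\tag{7}$$
Applying this to $u(R\cdot)$ also gives
$$N_{\nabla u}(R)\lesssim N_u(R)/R.\tag{8}$$

If $\tau_yM(E)\subset M(E)$ and $U=P_{M(E)}\varphi$, then
$$\|\tau_yU-U\|_s^2=2(\varphi,U-\tau_yU)\le2|y|\,\|\varphi\|_{s+1}^2.\tag{9}$$

**Lemma 5.** Suppose $E-te\subset E$ for all $t>0$. Let $u$ be an $E$-solution with $\liminf_{R\to\infty}R^{-\lambda_*}N_u(R)=0$. Then $\tau_{te}u-u$ is a polynomial for every $t>0$.

*Proof.* Put $u^R=w(\cdot/R)u$. Apply (7) and (9) to $u(R\cdot)$ and scale back:
$$|\tau_{te}u^R-u^R|_s^2\lesssim tR^{-2\lambda_*}N_u(R)^2 .$$
Since $u^R\to u$ in $\mathcal S'$, the Fourier transform of $\tau_{te}u-u$ is supported at the origin. ∎

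Let $\varpi(x)=(x_d)_+^s$. In the variable $x_d$, the Fourier transform of $A_0\varpi$ is a multiple of $(-i\omega)^{s-1}$. So $A_0\varpi$ is supported in $\{x_d\le0\}$.

**Proposition 6.** For $E=\{x_d\le0\}$, every $E$-solution is a multiple of $\varpi$.

*Proof.* Suppose first that $u$ depends only on $x_d$, and work in one variable. The Fourier transforms of $u$ and $\mu=A_0u$ extend holomorphically to the lower and upper half-planes, respectively. The functions $(i\omega)^s\hat u$ and $(-i\omega)^{-s}\hat\mu$ have the same boundary values on $\mathbb R\setminus\{0\}$.

They therefore define a holomorphic function $g$ on $\mathbb C\setminus\{0\}$, with $|g|\lesssim(|\omega|+|\operatorname{Im}\omega|^{-1})^n$ for some $n$. Subharmonicity of $\log|g|$ shows that $g$ has polynomial growth at $0$ and $\infty$. So $g$ is a Laurent polynomial, and $u$ is a finite sum $\sum_{j\in\mathbb Z}c_j(x_d)_+^{s+j}/\Gamma(s+j+1)$. Membership in $H^s_{\rm loc}$ excludes $j<0$, and $wu\in L^2$ excludes $j>0$.

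In general, (7) applied to difference quotients shows that tangential derivatives of $E$-solutions are $E$-solutions. By (8), those of order $n$ satisfy $N(R)\lesssim R^{b-n}$ for $R\geq1$, so they vanish for large $n$. A nonzero tangential derivative of maximal order $n$ depends only on $x_d$, so it is a multiple of $\varpi$. This forces $s\le b-n$, that is, $n=0$. ∎

**Proposition 7.** Let $d\ge2$ and $E=\{x_d\le\psi(x')\}$, with $\psi$ Lipschitz. An $E$-solution with $N_u(R)\lesssim R^{\lambda_*}$ for $R\ge1$ is zero.

*Proof.* Suppose $u\ne0$. If Lemma 5 applied, the polynomials $\tau_{te}u-u$ would vanish on $E$, hence everywhere, and $u$ would be zero. So $N_u(R)\simeq R^{\lambda_*}$ for $R\ge1$.

*Step 1: a Fourier estimate.* Let $L\ge1$ be a Lipschitz constant for $\psi$. Let $U=wu$ and $\varphi$ be as in (7), and put $N=N_u(1)$. Write
$$Q(y)=\|\tau_yU-U\|_s^2=\int(1-\cos y\cdot\omega)\,d\nu,\qquad d\nu=c\langle\omega\rangle^{2s}|\hat U|^2d\omega .$$
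Formula (9) holds in the cone $y_d\ge L|y'|$. By the triangle inequality, $Q(y)\lesssim|y|N^2$ for all $y$. Averaging in $y$ gives
$$\nu(|\omega|>T)\lesssim N^2/T\qquad(T>0).\tag{10}$$

Let $a=e_j/L$ with $j<d$. The identity in (9) gives
$$\sigma(t):=Q(te+ta)+Q(te-ta)-2Q(te)=2\big((\tau_{ta}-1)\varphi,\ \tau_{te}(\tau_{ta}-1)U\big).$$
Hence $|\sigma(t)|\lesssim\min(t^{3/2},1)N^2$, and $\int_0^\infty|\sigma|t^{-2}dt\lesssim N^2$.

The integral $\int_{1/T}^\infty(1-\cos t\xi)t^{-2}dt$ is at most $2T$, and it equals $\frac\pi2|\xi|+O(\xi^2/T)$. Also
$$|\omega_d+a\cdot\omega|+|\omega_d-a\cdot\omega|-2|\omega_d|=2q_j(\omega),\qquad q_j(\omega):=(|\omega_j|/L-|\omega_d|)_+ .$$
Using (10) for the error terms, we obtain
$$\int_{1/T}^\infty\sigma\,t^{-2}dt=\pi\int_{|\omega|\le T}q_j\,d\nu+O(N^2).$$
Thus $\int q_j\,d\nu\lesssim N^2$.

Apply this bound and (10) to $u(R\cdot)$, scale back, and let $R\to\infty$ as in Lemma 5. We find that $\hat u\in L^2_{\rm loc}(\mathbb R^d\setminus\{0\})$ and
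$$\sup_{T>0}\,T\int_{|\omega|>T}|\omega|^{2s}|\hat u|^2<\infty,\qquad\int_{\omega\ne0}q_j|\omega|^{2s}|\hat u|^2<\infty.\tag{11}$$

*Step 2: blow-down.* By Lemma 3 and Arzelà–Ascoli, $R^{-\lambda_*}u(R\cdot)$ converges along a sequence $R\to\infty$ to a nonzero solution for another $L$-Lipschitz subgraph. The limit has the same growth bound, so it also satisfies (11).

The second integral in (11) is invariant under this scaling. Its part over a fixed annulus, for the rescaled function, is the part over a shrinking annulus for $u$. This tends to zero. Replacing $u$ and $\psi$ by their limits, we may assume
$$\operatorname{supp}\hat u\subset\{\xi(\theta,1):\xi\in\mathbb R,\ \theta\in\Theta\},\qquad\Theta=[-L,L]^{d-1}.$$

*Step 3: plane waves.* Let $\eta=\Delta^n\rho$ with $n$ large. Put $W_1=\eta*u$ and $W_2=A_0W_1$. By (11), and because $\hat u$ has finite order at $0$, both $\hat W_i$ are integrable functions with all moments finite. Moreover $W_1=0$ on $O_1=\{x_d<\psi(x')-C\}$, and $W_2=0$ on $O_2=\{x_d>\psi(x')+C\}$.

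Define
$$k_i(\theta,t)=(2\pi)^{-d}\int_{\mathbb R}\hat W_i(\xi\theta,\xi)|\xi|^{d-1}e^{it\xi}d\xi,\qquad W_i^\gamma(x)=\int_\Theta\theta^\gamma k_i(\theta,\theta\cdot x'+x_d)\,d\theta .$$
For almost every $\theta$, the function $k_i(\theta,\cdot)$ is continuous. The Fourier transform of $W_i^\gamma$ is $(\omega'/\omega_d)^\gamma\hat W_i\in L^1$. Hence $W_i^\gamma$ tends to $0$ at infinity, and $\partial_d^{|\gamma|}W_i^\gamma=\partial_{x'}^\gamma W_i$.

On each vertical half-line in $O_i$, the function $W_i^\gamma$ is thus a polynomial tending to zero, so it vanishes. Apply the Weierstrass theorem at a countable dense set of points of $O_i$. For almost every $\theta$, we get $k_i(\theta,\theta\cdot x'+x_d)=0$ for all $x\in O_i$.

Consequently $k_1(\theta,\cdot)\equiv0$ if $\theta\cdot x'+\psi(x')$ is unbounded above, and $k_2(\theta,\cdot)\equiv0$ if it is unbounded below. This function of $x'$ is bounded for at most one $\theta$. Since $d\ge2$, we conclude that $\hat u=0$ almost everywhere off the origin. So $u$ is a polynomial vanishing on $E$, a contradiction. ∎

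## 5. Proof of Theorem A, parts 1 and 2

Let $\mathcal F$ be a family of pairs $(\Omega,x)$ with $x\in\overline\Omega$, where the domains have common Lipschitz character and bounded diameter. If $r_n\to0$, a subsequence of $(\overline\Omega_n-x_n)/r_n$ converges locally to $\mathbb R^d$ or to a rotated Lipschitz subgraph. Call $\mathcal F$ *flat* if all such limits are half-spaces or $\mathbb R^d$. The points of a fixed $C^1$ domain, or of an interval, form a flat family.

**Proposition 8.** Let $\lambda_0=\lambda_*$ and $d\ge2$, or let $\mathcal F$ be flat and $0<\lambda_0<s$. There are $\lambda\in(\lambda_0,s)$ and $K$ such that, for all $(\Omega,x)\in\mathcal F$, all $X$ with $Kh\le1$, and all $f\in H^s$,
$$\max_{Kh\le r\le1}r^{-\lambda}N(x,r)\le K\Big(N(x,1)+\sup_{Kh\le r\le1}r^{-\lambda}D(x,r)\Big).$$

*Proof.* Otherwise take counterexamples with $K=n$ and $\lambda_n\downarrow\lambda_0$, and let $r_n$ attain the maximum. Since $r^{d/2}N(x,r)$ increases, $r_n\to0$. Also $h_n/r_n\le1/n$.

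The normalized errors $u_n=u_{x_n,r_n}/N(x_n,r_n)$ satisfy $D(u_n)\le1/n$, and $N_{u_n}(R)\le R^{\lambda_n}$ for $1\le R\le1/r_n$. Let $E$ be a limit of the rescaled domains. The rescaled nodes become dense in $E$ and eventually avoid every compact subset of its complement.

Lemma 3 now gives a nonzero $E$-solution with $N_u(R)\le R^{\lambda_0}$ for $R\ge1$. This is absurd if $E=\mathbb R^d$. Otherwise it contradicts Proposition 6 or 7. ∎

**Lemma 9.** If $f\in H^s$ is supported in a fixed ball, then $N(x,1)\lesssim D(x,1)+\|f\|_0$.

*Proof.* Take $x=0$ and $\|\psi\|_0\le1$. By (3), there is $g\in\mathcal H_X$ with $\mathcal E(g,v)=\int w\psi v$ for all $v\in\mathcal H_X$, and $\|wg\|_s\lesssim1$.

Fix $\zeta\in C_c^\infty$ equal to $1$ near the ball. By Lemma 2, $J(\zeta g/w)-(\zeta/w)Ag$ is bounded in $H^{1-s}$. For $v\in V(X)$ we have $\langle(\zeta/w)Ag,v\rangle=\int\zeta\psi v$. Hence $\zeta g/w=P_{V(X)}\varphi$ with $\|\varphi\|_{s+1}\lesssim1$. Therefore
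$$\int w\psi\,(f-I_Xf)=\mathcal E(g,f)=\langle wAf,P_{V(X)}\varphi\rangle+\langle Af,(1-\zeta)g\rangle .$$
The first term is $\lesssim D(0,1)$. The second is $\lesssim\|f\|_0$ by the kernel bound. ∎

Now take data bounded by $1$ on a quasi-uniform set $X$. Extend them by disjoint smooth bumps of radius $h/(2\varrho)$. The resulting $f$ is supported in the $h$-neighbourhood of $\Omega$, and $|\partial^\gamma f|\lesssim h^{-|\gamma|}$.

Splitting the kernel of $A$ at distance $h$ gives $|Af|\lesssim(h+\operatorname{dist}(\cdot,\Omega))^{-2s}$. Equivalently,
$$|F_{x,r}|\lesssim w\,(\varepsilon+\operatorname{dist}(\cdot,G))^{-2s}.$$
By (4), Lemma 4(c) and Lemma 9,
$$D(x,r)\lesssim(r/h)^{s-1},\qquad N(x,1)\lesssim h^{1-s},\qquad\|F_{x,Kh}\|_{-s}\lesssim1 .$$
Proposition 8 and (4), at $r=Kh$, yield
$$|I_Xf(x)|\lesssim1+h^{\lambda+1-s}\qquad(x\in\overline\Omega).$$
In the flat case we may take $\lambda>s-1$. In general $\lambda>\lambda_*$, so $\lambda+1-s>(3-d)/2$. This proves parts 1 and 2. ∎

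## 6. Proof of Theorem B

Write $u=f-I_Xf$, and let $f=\sum_{j\ge0}f_j$ be a Littlewood–Paley decomposition.

### The range $1\le p\le2$

Take $0\in\Omega$. By Lemma 2, $wu=P_{V(X)}\varphi$ with $J\varphi=wAf-B(wu)$. By (3), $\|\varphi\|_\sigma\lesssim\|f\|_\sigma$ for $\sigma=s$ and $\sigma=s+1$. Lemma 4(b) and (c), with $r=1$, give
$$\|u\|_{L^2(\Omega)}\lesssim h^{s+1/2}(\|f\|_s\|f\|_{s+1})^{1/2},\qquad\|u\|_{L^1(\Omega)}\lesssim h^{s+1}\|f\|_{s+1}.$$
Applying the first bound to each $f_j$ gives the Besov estimate for $p=2$. Hölder's inequality gives the rest of part 2.

### The case $p=\infty$

Let $\partial\Omega$ be $C^{1,\alpha}$. When $x\in\partial\Omega$, we rotate coordinates so that the outer normal at $x$ is $e$. Defects refer to $V(Y)$ and the parameter $\kappa r$.

**Lemma 10.** There are $K$ and $C$ such that the following hold whenever $Kh\le r\le1/K$.

(a) If $x\in\partial\Omega$ and $wv\in V(Y)$, then
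$$\min_cN_{v-c\varpi}(\tfrac12)\le2^{-s-1/8}N_v(1)+CD(v).$$
If instead $\operatorname{dist}(x,\partial\Omega)\ge Kr$, the same holds with $c=0$.

(b) If $x\in\partial\Omega$, there is $\varpi_r\in\mathcal W$, vanishing on $G$, with
$$\|w(\varpi_r-\varpi)\|_s+D(\varpi_r)\le C(r+h/r)^\delta .$$
Here $\delta>0$ depends only on $s$ and $\alpha$.

*Proof.* (a) Otherwise take counterexamples $v_n$ with $K=C=n$ and $N_{v_n}(1)=1$. The left side is at most $2^{d/2}$, so $D(v_n)\to0$. By Lemma 3 and Proposition 6, a subsequence converges to some $v=c\varpi$, with $c=0$ in the interior case.

The convergence is strong in $L^2_{\rm loc}$ and weak in $L^2(w^2)$. The integral formula for $N$ therefore gives
$$N_{v_n-v}(\tfrac12)^2=2^{-2b}N_{v_n-v}(1)^2+o(1)\le2^{-2b}+o(1).$$
Since $b>s+1/8$, this is a contradiction.

(b) Put $\vartheta=r^\alpha+\varepsilon$ and $L=\vartheta^{-1/(4s)}$. With $t=C\vartheta^{1/2}$, we have $\{y_d<-t\}\subset G\subset\{y_d<t\}$ inside $B_{2L}$.

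The function $\langle y\rangle^{1/8}w\varpi$ lies in $H^{s+1/4}$. So, by Lemma 2 with $b-\frac18$ in place of $b$, the distribution $F=wA_0\varpi$ satisfies $\langle y\rangle^{1/8}F\in H^{-s+1/4}$. Define
$$w\varpi_r=\chi_L\,\tau_{te}(w\varpi),\qquad F'=\chi_L\,\tau_{-2te}(\rho_t*F).$$
Then $\varpi_r=0$ on $G$, the function $F'$ is supported in $\overline G$, and
$$\|w(\varpi_r-\varpi)\|_s+\|F-F'\|_{-s}\lesssim t^{1/4}+L^{-1/8}.$$
Since $\|F'\|_0\lesssim t^{-s}$, Lemma 1 gives $|\langle F',v\rangle|\lesssim(\varepsilon/t)^s\|v\|_s$ on $V(Y)$.

Finally, $A_{\kappa r}-A_0:H^s\to H^{-s}$ has norm $O(r^2)$. Use this for $\chi_L\varpi$, and Lemma 2 for $(1-\chi_L)\varpi$, to get
$$\|w(A_{\kappa r}-A_0)\varpi\|_{-s}\lesssim r^2L^{s+d/2}+L^{-1/8}.$$
Each of these errors is bounded by a positive power of $\vartheta$. Together with Lemma 2, they bound the norm of $wA_{\kappa r}\varpi_r$ as a functional on $V(Y)$, and hence $D(\varpi_r)$. ∎

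After multiplying by a cutoff, we may assume that $f$ is supported in a fixed ball and that $\sum a_j\le1$, where $a_j=2^{js}\|f_j\|_{L^\infty}$. Then $N(x,1)\lesssim\|f\|_s\lesssim1$.

*The data.* Let $F^j=wA_{\kappa r}(f_j)_{x,r}$. Bernstein's inequality and Lemma 2 give
$$\|F^j\|_0\lesssim r^sa_j(2^jr)^s\quad\text{if }2^jr\le1,\qquad\|F^j\|_{-s-\sigma}\lesssim r^sa_j(2^jr)^{-\sigma}\quad\text{if }2^jr>1,$$
for $\sigma\in\{0,\frac14\}$. In particular $\|F_{x,r}\|_{-s}\lesssim r^s$.

If $\|\varphi\|_{s+1}\le1$, Lemma 4 gives $P_{V(Y)}\varphi=v_0+v_1$ with $\|v_0\|_{s+1/4}\lesssim1$ and $\|v_1\|_s\lesssim(h/r)^{1/2}$. So (4) gives
$$r^{-s}D(x,r)\lesssim(h/r)^{1/2}+\sum_ja_j\min\{(2^jr)^s,(2^jr)^{-1/4}\}.$$
Along any dyadic sequence of radii in $[Kh,1]$ we therefore have
$$\sum_rr^{-s}D(x,r)\lesssim1.\tag{12}$$

*Boundary points.* Let $x\in\partial\Omega$ and $u_r=r^{-s}u_{x,r}$. Let $c_r$ minimize $N_{u_r-c\varpi}(1)$, and call the minimum $E_r$. Apply Lemma 10(a) to $u_r-c_r\varpi_r$. Using the homogeneity of $\varpi$, we get
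$$E_{r/2}\le2^{-1/8}E_r+Cr^{-s}D(x,r)+C(r+h/r)^\delta|c_r|,\qquad|c_{r/2}-c_r|\le CE_r .$$
Sum over dyadic $r$ from $r_0=1/K$ down to $Kh$. By (12),
$$\sum E_r+\max|c_r|\le C(1+E_{r_0}+|c_{r_0}|)+CK^{-\delta}\max|c_r| .$$
Here $C$ does not grow when $K$ is increased. Fix $K$ large enough to absorb the last term. We obtain $N(x,r)\lesssim r^s$ for all $Kh\le r\le1$.

*Interior points.* Let $t=\min(1,\operatorname{dist}(x,\partial\Omega))$. At $r=\max(t,Kh)$ we have $N(x,r)\lesssim r^s$. This follows by comparison with a nearest boundary point, or from (3) if $t=1$.

If $t\le K^2h$, monotonicity gives $N(x,Kh)\lesssim h^s$. Otherwise, iterate the interior case of Lemma 10(a) from $t/K$ down to $Kh$. By (12) the same bound follows. Now (4) gives $|u(x)|\lesssim h^s$ on $\overline\Omega$.

### The range $2<p<\infty$

Compose the error operator with a Littlewood–Paley multiplier that reproduces $f_j$. The composition has norm $O((2^jh)^{s+1/2})$ on $L^2$ and $O((2^jh)^s)$ on $L^\infty$. By Riesz–Thorin,
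$$\|f_j-I_Xf_j\|_{L^p(\Omega)}\lesssim(2^jh)^{s+1/p}\|f_j\|_{L^p}.$$
Summing over $j$ completes the proof of Theorem B. ∎

## 7. Proof of Theorem A, part 3

Near the tip of a thin cone, exterior solutions can decay almost as slowly as $r^{\lambda_*}$. We show that small Lebesgue constants would force faster decay.

Fix $d\ge4$, $0<\beta<(d-3)/2$, and a non-integer $\lambda$ with
$$\lambda_*<\lambda<\min(\lambda_*+\tfrac12,\ s-1-\beta).$$
For $r\le1$ and $\kappa\in\{0,1\}$, Plancherel's theorem gives
$$\|wA_{\kappa r}f(r\cdot)\|_{-s}\lesssim\|(r^2-\Delta)^{(s+1)/2}f(r\cdot)\|_0=r^{\lambda_*+1/2}\|f\|_{s+1}\le r^\lambda\|f\|_{s+1}.\tag{13}$$

We consider two properties of a closed cone $E$.

* **(S)** For some $\varphi\in H^{s+1}$, the function $U=P_{M(E)}\varphi$ satisfies $\sup_{r\le1}r^{-\lambda}N_U(r)=\infty$.
* **(L)** Every $E$-solution with $N_u(r)\lesssim r^\lambda$ for all $r>0$ is zero.

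**Lemma 11.** The ray $\ell=\{te:t\le0\}$ has properties (S) and (L).

*Proof.* Write $M=M(\ell)$ and $P=P_M$. For $t>0$, the operator $P_t=\tau_{te}P\tau_{-te}$ is the projection onto $\tau_{te}M\subset M$. We claim that for $\varphi\in H^{s+1}$ and $U=P\varphi$,
$$N_U(r)=O(r^\lambda)\ \text{ as }r\to0\quad\Longrightarrow\quad\partial_dU=P\partial_d\varphi.\tag{14}$$

Indeed, (2) and (13) give $\|wU(t\cdot)\|_s\lesssim t^\lambda$. Since $(1-\chi_t)U\in\tau_{te}M$,
$$\|(P-P_t)\varphi\|_s\le\|\chi_tU\|_s\lesssim t^{\lambda+d/2-s}=o(t^{1/2}).$$
For any $\varphi'\in H^{s+1}$, (9) gives
$$\|(P-P_t)\varphi'\|_s\le\|P\varphi'-\tau_{te}P\varphi'\|_s\lesssim t^{1/2}\|\varphi'\|_{s+1}.$$
As $P-P_t$ is an orthogonal projection, duality yields $\|(P-P_t)\varphi\|_{s-1}=o(t)$. Now divide the identity
$$(P_t-P)\varphi=(\tau_{te}-1)U+\tau_{te}P(\tau_{-te}-1)\varphi$$
by $t$ and let $t\to0$. This proves (14).

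If (S) failed, $P$ would commute with $\partial_d$ on $H^{s+1}$, so $P_t=P$ for all $t$. But $\tau_{te}M\ne M$. This proves (S).

Let $u$ be as in (L). By (7) and (14), $\partial_d(wu)\in M$, so $\partial_du$ is an $\ell$-solution. By (8), $N_{\partial_du}(R)\lesssim R^{\lambda-1}=o(R^{\lambda_*})$. By Lemma 5, each $(\tau_{te}-1)\partial_du$ is a polynomial. Its degree is less than $b<2s$, so $A_0$ annihilates it.

Thus $\partial_d^2A_0u=0$. Since $A_0u$ vanishes for $x_d>0$, it vanishes everywhere, and $u$ is a polynomial. As $\lambda\notin\mathbb Z$, the bound for all $r>0$ forces $u=0$. ∎

**Lemma 12.** For all small $a>0$, the cone $E_a=\{|x'|\le-ax_d\}$ has properties (S) and (L).

*Proof.* As $a\downarrow0$, the spaces $M(E_a)$ increase, and their union is dense in $M(\ell)$.

Suppose (L) fails along a sequence $a_n\to0$. After dilation and normalization, the corresponding solutions have $N(1)=1$ and $N(r)\le2r^\lambda$ for all $r$. Lemma 3 gives a nonzero $\ell$-solution with the same bound. This contradicts Lemma 11.

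Take $\varphi$ as in (S) for $\ell$, and put $U_a=P_{M(E_a)}\varphi$. Then $U_a\to P_{M(\ell)}\varphi$ in $H^s$, so $S_a=\sup_{r\le1}r^{-\lambda}N_{U_a}(r)\to\infty$. Suppose $S_a$ is finite along a sequence $a\to0$, and choose $r_a$ attaining at least $S_a/2$. Then $r_a\to0$. By (13), the defects of $U_a(r_a\cdot)/N_{U_a}(r_a)$ tend to zero. Lemma 3 again contradicts (L) for $\ell$. ∎

Fix such a cone $E$. Let $O$ be the interior of the convex hull of $0$ and a ball inscribed in $E$. For $1\le t\le2$, the domains $tO$ increase with $t$, agree with the open cone near $0$, and are $C^1$ away from $0$. The grids $X_h^t=h\mathbb Z^d\cap tO$ have fill distance $O(h)$.

**Lemma 13.** Fix $t$. For $f\in H^{s+1}$, small $h$, and $u=f-I_{X_h^t}f$,
$$\max_{h\le r\le1}r^{-\lambda}N_u(r)\lesssim\|f\|_{s+1}+h^{-\lambda}\|u\|_{L^\infty(tO)}.$$

*Proof.* Otherwise take a sequence for which the ratio of the two sides tends to infinity, with maximizing radii $r_n$. By (3), $r_n\to0$. The functions $u(r_n\cdot)/N_u(r_n)$ tend to zero uniformly on $tO/r_n$, and their defects tend to zero by (13). Lemma 3 gives a nonzero $E$-solution $v$ with $N_v(r)\le r^\lambda$ for $r\ge1$.

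If $h_n/r_n\to0$, this bound holds for all $r>0$. Otherwise, along a subsequence, the rescaled grids avoid a fixed ball about $0$. Then $A_0v=0$ in that ball, so $v$ is smooth there. Since $v$ vanishes on $E$, it vanishes to infinite order at $0$, and $N_v(r)=O(r^b)$. Both cases contradict (L). ∎

We now prove that some $tO$ has the property stated in part 3. Suppose instead that $\limsup_{h\to0}h^\beta\Lambda(X_h^t,tO)<\infty$ for every $t\in[1,2]$.

**Step 1: a uniform bound.** By Baire's theorem, one of the sets
$$\{t:\Lambda(X_h^t,tO)\le nh^{-\beta}\text{ for all }h\le1/n\}$$
is dense in an interval. For fixed $h$, the Lebesgue constant is left-continuous in $t$, because the domains are open and increasing. So there are $t'<t''$ such that $\Lambda(X_h^t,tO)\lesssim h^{-\beta}$ uniformly for $t\in[t',t'']$ and small $h$. Put $\Omega=t'O$, $\Omega''=t''O$, and $I_h=I_{X_h^{t'}}$.

**Step 2: fast convergence for special functions.** Let $S=\Phi*g+q$, with $g\in C_c^\infty(\Omega'')$, $g\perp\Pi$ and $q\in\Pi$. We claim that
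$$\|S-I_hS\|_{L^\infty(\Omega)}=o(h^\lambda).\tag{15}$$
Take $f\in C_c^\infty$ equal to $S$ on $\Omega''$. Choose $t'=t_0<\dots<t_n=t''$ with steps at most $h$ and $n=O(1/h)$. Put $X_j=X_h^{t_j}$ and $u_j=f-I_{X_j}f$. Since the grids are nested,
$$u_j-u_{j+1}=I_{X_{j+1}}u_j .$$

The function $u_j$ vanishes on $X_j$, which has fill distance $O(h)$ in $t_{j+1}O$. The other points of $X_{j+1}$ satisfy $|x|\ge c$. The pairs $(tO,x)$ with $|x|\ge c$ form a flat family, and $\|F_{x,r}\|_{-s}\le C_fr^{2s}$. So Proposition 8, (3) and (4) give $\max_{X_{j+1}}|u_j|\le C_fh^{\lambda'}$ for any fixed $\lambda'<s$.

For the last term, Lemma 1 gives
$$\mathcal E(S-I_{X_n}S,\,S-I_{X_n}S)=\int g\,(S-I_{X_n}S)\le C_gh^s|S-I_{X_n}S|_s ,$$
and then $\|u_n\|_{L^\infty(\Omega'')}=O(h^{2s-d/2})$. Telescoping,
$$\|u_0\|_{L^\infty(\Omega)}=O(h^{2s-d/2}+h^{\lambda'-1-\beta}).$$
For $\lambda'$ close to $s$, this is (15).

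**Step 3: density.** The functions $f\in C_c^\infty$ that agree on $\Omega$ with some such $S$ are dense in $H^{s+1}$. Indeed, let $\nu\in H^{-s-1}$ annihilate them. Then $\nu$ is supported in $\overline\Omega$, and $\Phi*\nu$ equals some $q\in\Pi$ on $\Omega''$.

The function $\Phi*\nu-q$ lies in $H^{s-1}_{\rm loc}\subset L^2_{\rm loc}$. It is real-analytic on the connected set $\mathbb R^d\setminus\overline\Omega$, which meets $\Omega''$. So it vanishes almost everywhere, and $\nu=0$.

Lemma 13 and (15) now give
$$\limsup_{h\to0}N_{f-I_hf}(r)\lesssim r^\lambda\|f\|_{s+1}\qquad(0<r\le1)\tag{16}$$
on a dense set of $f$. By (3), this holds for all $f\in H^{s+1}$.

**Step 4: contradiction.** Let $U=P_{M(E)}\varphi$ be as in (S). The distribution $\mu=J(\varphi-U)$ annihilates $M(E)=V(E)$. Choose $\zeta\in C_c^\infty$ equal to $1$ near $0$, with $E\cap\operatorname{supp}\zeta\subset\overline\Omega$. Choose $g\in C_c^\infty(\Omega)$ so that $\nu=\zeta\mu+g\perp\Pi$, and put $S=\Phi*\nu\in\mathcal H$.

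By (3), the errors $S-I_hS$ are bounded in $\mathcal W$. Their weak limits vanish on $\Omega$, so $\nu$ annihilates these limits. Hence
$$\mathcal E(S-I_hS,\,S-I_hS)=\langle\nu,S-I_hS\rangle\to0,$$
and $I_hS\to S$ in $\mathcal W$. On the other hand,
$$A(S+\zeta U)=\zeta J\varphi+g+\big(A(\zeta U)-\zeta JU\big)\in H^{1-s}_{\rm loc}.$$
By elliptic regularity, $f=\chi_R(S+\zeta U)$ belongs to $H^{s+1}$. For large $R$ it equals $S$ on $\Omega$. Therefore
$$f-I_hf\to\zeta U+(\chi_R-1)S\quad\text{in }\mathcal W .$$
This limit differs from $U$ by an element of $\mathcal W$ that vanishes near $0$, for which $N(r)=O(r^b)$. So (16) gives $N_U(r)\lesssim r^\lambda$ for $r\le1$, contradicting (S). This completes the proof of Theorem A. ∎
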